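\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\diag}{\mathop{\mathrm{diag}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The representation formula over Riemann slice-domains]{A short proof of the representation formula over Riemann slice-domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quaternions; slice regular functions; Riemann domains; analytic continuation; representation formula}
\subjclass[2020]{Primary: 30G35; Secondary: 30B40, 32D26}

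\begin{abstract}
We give a short, self-contained proof of the representation formula of Dou and Ren over slice-domains of regularity. A slice regular function is continued along a new lifting of a path by taking one fixed linear combination of its continuations along the given liftings. This is justified by the classical identity theorem, applied modulo an increasing chain of subspaces. The same argument yields the formula over arbitrary Riemann slice-domains.
\end{abstract}

\maketitle

\section{Introduction}

Slice regular functions, introduced by Gentili and Struppa \cite{GS07}, are functions of a quaternionic variable that are holomorphic on every complex plane through the real axis. On an axially symmetric slice domain they obey the representation formula of Colombo, Gentili, Sabadini and Struppa \cite{CGSS09}: two values on a sphere $x+y\Sph$, where $\Sph$ is the set of imaginary units, determine all the other values on it.

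Without axial symmetry, analytic continuation produces multivalued functions, and two values no longer suffice. The fourth root shows what happens. Start from the germ of $q^{1/4}$ at $1$ and go once around the unit circle in the plane of an imaginary unit $K_1$. The germ becomes $q^{1/4}K_1$. A second turn, in the plane of $K_2$, gives $q^{1/4}K_2K_1$. Thus a path that visits $N$ planes brings in ordered products of up to $N$ units, and there are $2^N$ such products.

Dou and Ren \cite{DR1} introduced Riemann slice-domains to handle these functions. Their main theorem \cite[Theorem 11.1]{DR1} concerns a path in $\CC$ made of $N$ parts, each of which may be placed in any plane. If $2^N$ sufficiently independent placements lift to a slice-domain of regularity, then all placements lift, and the values at their endpoints satisfy an explicit linear formula. In \cite[Theorem 4.1]{DR2} they deduced from this theorem the formula over general Riemann slice-domains.

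Later work has concentrated on subsets of the quaternions $\HH$ and of more general cones. Dou, Ren and Sabadini proved the formula along a path in a single plane \cite{DRS1}, and extended it to arbitrary complex structures and any finite number of given planes \cite[Theorem 6.1]{DRS2}. The corresponding domains of existence in $\HH$ are characterized in \cite{DJRS}. Local and semi-global formulas in the Euclidean topology are due to Gentili and Stoppato \cite{GeSt} and to Ghiloni and Stoppato \cite{GhSt}. These formulas have $N=1$. They cannot simply be iterated, because the given placements may reach the end of the first part with pairwise different germs. For general $N$ we know of no proof other than the one in \cite{DR1}.

That proof uses a separate matrix for each part of the path and matches the resulting formulas at the junctions. It also relies on a corrected extension formula, on the structure of slice-domains of regularity near real points, and on a theory of unions and envelopes. The proof given here (see Theorem \ref{th-rf}) needs none of these. We use a single row $c$ of coefficients along the whole path. On the $l$-th part, the given continuations form one vector-valued holomorphic map. By the identity theorem this map stays in a subspace $V_l$, and on $V_l$ multiplication by $c$ is complex linear (see Lemma \ref{le-v}). Multiplying by $c$ therefore gives the required continuation.

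The idea of verifying the Cauchy--Riemann equation for a linear combination by an intertwining relation is taken from \cite[Sections 10 and 11]{DR1}. The space of germs in Section \ref{sc-g} is the classical construction of Weierstrass (see \cite[\S\S 6--7]{Fo}), written for the slice-topology. What is new is the chain $V_0\subset\dots\subset V_N$, which allows the coefficients to stay fixed. From \cite{DR1} we use only the definitions, which are recalled in Section \ref{sc-p}.

\section{Preliminaries}\label{sc-p}

In this section, we fix the notation and recall the notions from \cite{DR1} that occur in the theorem.

\subsection{Slice regular functions}
Let $L$ be a complex structure on a finite-dimensional real vector space $V$, i.e., a real linear map with $L^2=-1$. A $C^1$ map $u$ from an open subset of $\CC$ to $V$ is \emph{$L$-holomorphic} if $\partial_xu+L\partial_yu=0$. This is ordinary holomorphy with values in the complex vector space $(V,L)$, and $\partial:=\partial_x$ is the complex derivative. In particular, $u$ is locally the sum of its Taylor series, and the \emph{identity theorem} holds: if $\partial^nu$ vanishes at one point of a disc in the domain of $u$ for all $n\ge0$, then $u=0$ on that disc.

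Each $I\in\Sph:=\{q\in\HH:q^2=-1\}$ is a complex structure on $\HH$ by left multiplication. We set
\[
P_I(x+yi):=x+yI\qquad\mbox{and}\qquad\CC_I:=P_I(\CC).
\]
A set $\Omega\subset\HH$ is \emph{slice-open} if $\Omega\cap\CC_I$ is open in $\CC_I$ for all $I\in\Sph$. These sets form the \emph{slice-topology}, which $\HH$ carries from now on as a domain of functions or as a base space. It is finer than the Euclidean topology, hence Hausdorff, and every $P_I$ is continuous for it.

A function $g:\Omega\to\HH$ on a slice-open set is \emph{slice regular} if $g\circ P_I$ is $I$-holomorphic for all $I\in\Sph$. We write $\partial^ng(q)$ for the $n$-th derivative of $s\mapsto g(q+s)$, $s\in\RR$, at $s=0$. This definition involves no imaginary unit, and
\[
\partial^n(g\circ P_I)=(\partial^ng)\circ P_I,\qquad\forall\ I\in\Sph.
\]

\subsection{Riemann slice-domains}
A \emph{(Riemann) slice-domain} with distinguished point is a triple $\cG=(G,\pi,x_0)$, where $G$ is a connected Hausdorff space, $\pi:G\to\HH$ is a local homeomorphism and $x_0\in G$. A function on $G$ is \emph{slice regular} if it is locally of the form $g\circ\pi$ with $g$ slice regular.

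We write $\cG\prec\cG'=(G',\pi',x_0')$ if there is a continuous map $\varphi:G\to G'$ with $\pi'\circ\varphi=\pi$ and $\varphi(x_0)=x_0'$. If, in addition, a slice regular function $f$ on $G$ equals $F\circ\varphi$ for some slice regular $F$ on $G'$, then $\cG'$ is called \emph{$f$-extendible}.

\begin{defn}\label{df-ex}
$\cG$ is a \emph{slice-domain of existence} of $f$ if it is a union, that is, a least upper bound for $\prec$, of the $f$-extendible slice-domains. It is a \emph{slice-domain of regularity} if it is a slice-domain of existence of some slice regular function on $G$.
\end{defn}

We shall only use that it is an upper bound: $\cG'\prec\cG$ for every $f$-extendible $\cG'$.

\subsection{Finite-part paths}
We identify an \emph{$N$-part path} in $\CC$ with the concatenation of its parts. It is then a continuous map $\gamma:[0,1]\to\CC$ with $\gamma(l/N)\in\RR$ for $l=1,\dots,N-1$. For $K=(K_1,\dots,K_N)\in\Sph^N$, we obtain a path $\gamma^K$ in $\HH$ by setting
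\[
\gamma^K(t):=P_{K_l}(\gamma(t)),\qquad t\in T_l:=\Big[\frac{l-1}{N},\frac lN\Big],\quad l=1,\dots,N.
\]
For a path $\delta$ in $\HH$, we write $\delta\prec\cG$ if there is a path $\delta_\cG$ in $G$ with $\delta_\cG(0)=x_0$ and $\pi\circ\delta_\cG=\delta$. Such a \emph{lifting} is unique. Indeed, for any local homeomorphism defined on a Hausdorff space, the set where two liftings of a path agree is open and closed in $[0,1]$.

Let $\zeta(K)$ be the row of length $2^N$ whose $m$-th entry is
\begin{equation}\label{eq-z}
(K_NK_{N-1})^{m_N}(K_{N-1}K_{N-2})^{m_{N-1}}\cdots(K_1K_0)^{m_1},
\end{equation}
where $K_0:=1$ and $m_N\dots m_1$ are the binary digits of $m-1$. For a $2^N\times N$ matrix $J=(J_{\imath,l})$ over $\Sph$ with rows $J_\imath$, let $\cM(J)$ be the square matrix with rows $\zeta(J_\imath)$. The matrix $J$ has \emph{full slice-rank} if $\cM$ takes its upper left $2^l\times l$ block to an invertible matrix for each $l=1,\dots,N$. In particular, $\cM(J)$ is then invertible.

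\section{Germs of slice regular functions}\label{sc-g}

In this section, we reduce the lifting of paths to the continuation of germs.

Let $\cO$ be the set of all germs $g_q$ of slice regular functions at points $q\in\HH$, taken in the slice-topology. We set $p(g_q):=q$ and $\partial^n(g_q):=\partial^ng(q)$. The \emph{sheet} of a slice regular function $g:\Omega\to\HH$ is the set $\{g_q:q\in\Omega\}$. As for any sheaf of functions, the sheets are a basis of a topology on $\cO$, and $p$ maps the sheet of $g$ homeomorphically onto $\Omega$.

\begin{lem}\label{le-g}
The following statements hold.

(a). Let $I\in\Sph$, and let $u$ be an $\HH$-valued $I$-holomorphic function near $z\in\CC$. Then there is a slice regular function $g$ on a connected slice-open set $B\ni P_I(z)$ such that $g\circ P_I=u$ near $z$.

(b). A germ $\sigma\in\cO$ is determined by $p(\sigma)$ and the sequence $(\partial^n\sigma)_{n\ge0}$.

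(c). $\cO$ is Hausdorff, and its connected components are open.
\end{lem}

\begin{proof}
(a). Put $q:=P_I(z)$. Let $B$ be a small Euclidean ball centered at $q$ if $q\in\RR$, and a small disc in $\CC_I\backslash\RR$ centered at $q$ otherwise. In both cases each nonempty set $B\cap\CC_{I'}$, $I'\in\Sph$, is a disc centered at $q$. Hence $B$ is slice-open and connected. The series
\[
g(w):=\sum_{n\ge0}(w-q)^n\,\frac{\partial^nu(z)}{n!},\qquad w\in B,
\]
is a convergent power series on each of these discs, so $g$ is slice regular. Moreover, $g\circ P_I$ is the Taylor series of $u$ at $z$.

(b). For slice regular functions $g,h$ on a slice-open set $\Omega$, let
\[
Z:=\{w\in\Omega:\partial^ng(w)=\partial^nh(w)\mbox{ for all }n\ge0\}.
\]
By the identity theorem, $Z\cap\CC_I$ is open and closed in $\Omega\cap\CC_I$ for every $I$. Thus $Z$ and $\Omega\backslash Z$ are slice-open. Since $g=h$ on $Z$, we get $g_q=h_q$ for $q\in Z$.

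(c). If $g_q\ne h_q$, then $q\notin Z$, and the sheets of $g$ and $h$ over $\Omega\backslash Z$ separate these two germs. Germs at different points are separated by means of $p$. Finally, let $h_q\in\cO$ with $q\in\CC_I$. By (a) with $u=h\circ P_I$, and by (b), $h_q$ lies on a sheet over a connected set $B$. So every germ has a connected open neighborhood.
\end{proof}

Let $f$ be slice regular on $\cG=(G,\pi,x_0)$. If $f=g\circ\pi$ near $x\in G$, we set $f_x:=g_{\pi(x)}$. The map $x\mapsto f_x$ from $G$ to $\cO$ is continuous, and $p(f_x)=\pi(x)$.

\begin{prop}\label{pr-l}
If $\cG$ is a slice-domain of existence of $f$, and $\beta$ is a path in $\cO$ with $\beta(0)=f_{x_0}$, then $p\circ\beta\prec\cG$.
\end{prop}

\begin{proof}
Let $E$ be the component of $\cO$ containing $f_{x_0}$. By Lemma \ref{le-g} (c), $\mathcal E:=(E,p|_E,f_{x_0})$ is a slice-domain, and the map $x\mapsto f_x$ shows that $\cG\prec\mathcal E$. The function $F(g_q):=g(q)$ is slice regular on $E$, as it equals $g\circ p$ on the sheet of $g$, and $F(f_x)=f(x)$. So $\mathcal E$ is $f$-extendible. By Definition \ref{df-ex}, there is a continuous map $\varphi:E\to G$ with $\pi\circ\varphi=p$ and $\varphi(f_{x_0})=x_0$. Then $\varphi\circ\beta$ is the required lifting.
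\end{proof}

\section{A technical lemma}

In this section, we introduce the subspaces on which the proof rests.

Let $J_1,\dots,J_r\in\Sph^N$, and write $J_\imath=(J_{\imath,1},\dots,J_{\imath,N})$. On the space $\HH^r$ of columns we have the complex structures
\[
D_l:=\diag(J_{1,l},\dots,J_{r,l}),\qquad l=1,\dots,N.
\]
Put $\one:=(1,\dots,1)^T$ and $V_0:=\{\one h:h\in\HH\}$. For $l\ge1$, let $V_l$ be the real span of the vectors
\begin{equation}\label{eq-v}
D_l^{e_l}\cdots D_1^{e_1}\one h,\qquad h\in\HH,\quad e_1,\dots,e_l\in\{0,1,2,\dots\}.
\end{equation}
Clearly $V_{l-1}\subset V_l$ and $D_lV_l\subset V_l$. Thus $V_l$ is a complex subspace of $(\HH^r,D_l)$.

\begin{lem}\label{le-v}
Let $K\in\Sph^N$, and let $c=(c_1,\dots,c_r)$ be a row of quaternions with
\begin{equation}\label{eq-c}
\sum_{\imath=1}^rc_\imath\,\zeta(J_\imath)=\zeta(K).
\end{equation}
Then $c\one=1$, and $cD_lv=K_l\,cv$ for all $v\in V_l$ and $l=1,\dots,N$.
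\end{lem}

\begin{proof}
The product \eqref{eq-z} equals $K_N^{m_N}K_{N-1}^{m_N+m_{N-1}}\cdots K_1^{m_2+m_1}$. As $m$ varies, these exponents run modulo $2$ through all of $\{0,1\}^N$. Raising an exponent by $2$ only changes the sign, whatever the units are. Hence \eqref{eq-c} says that
\[
c\,D_N^{e_N}\cdots D_1^{e_1}\one=K_N^{e_N}\cdots K_1^{e_1}
\]
for all integers $e_1,\dots,e_N\ge0$. Taking all exponents zero gives $c\one=1$. For the vector $v$ in \eqref{eq-v} we get
\[
cD_lv=K_l^{e_l+1}K_{l-1}^{e_{l-1}}\cdots K_1^{e_1}h=K_l\,cv,
\]
and such vectors span $V_l$.
\end{proof}

\section{Representation formula over slice-domains of regularity}

In this section, we prove the main theorem. When $J$ has full slice-rank and $\cG$ is a slice-domain of existence of $f$, assertions (a) and (b) together are \cite[Theorem 11.1]{DR1}. Assertion (b) in general is the formula of \cite[Theorem 4.1]{DR2}.

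\begin{thm}[Representation Formula]\label{th-rf}
Let $\cG=(G,\pi,x_0)$ be a slice-domain with $\pi(x_0)\in\RR$, and let $\gamma$ be an $N$-part path in $\CC$. Let $J$ be a $2^N\times N$ matrix over $\Sph$ such that $\cM(J)$ is invertible and
\[
\gamma^{J_\imath}\prec\cG,\qquad\imath=1,\dots,2^N.
\]
Then the following statements hold for every $K\in\Sph^N$.

(a). If $\cG$ is a slice-domain of regularity, then $\gamma^K\prec\cG$.

(b). If $\gamma^K\prec\cG$, then every slice regular function $f$ on $G$ satisfies
\begin{equation}\label{eq-rf}
f(\gamma^K_\cG(1))=\zeta(K)\cM(J)^{-1}\big(f(\gamma^{J_1}_\cG(1)),\dots,f(\gamma^{J_{2^N}}_\cG(1))\big)^T.
\end{equation}
\end{thm}

\begin{proof}
Put $r:=2^N$ and $c:=\zeta(K)\cM(J)^{-1}$, so that \eqref{eq-c} holds. Let $f$ be slice regular on $G$. For $t\in[0,1]$, let $\sigma_\imath(t)\in\cO$ be the germ of $f$ at $\gamma^{J_\imath}_\cG(t)$, and set
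\[
a_n(t):=(\partial^n\sigma_1(t),\dots,\partial^n\sigma_r(t))^T\in\HH^r,\qquad n\ge0.
\]
All the liftings start at $x_0$, so $\gamma(0)=\pi(x_0)\in\RR$ and $a_n(0)=\one\,\partial^nf_{x_0}\in V_0$.

Given $l$ and $s\in T_l$, choose representatives $g_\imath$ of the germs $\sigma_\imath(s)$. Then
\[
u:=(g_1\circ P_{J_{1,l}},\dots,g_r\circ P_{J_{r,l}})^T
\]
is $D_l$-holomorphic on a disc $\Delta$ centered at $\gamma(s)$. By continuity, $\sigma_\imath(t)$ lies on the sheet of $g_\imath$ for $t$ near $s$. Hence $s$ has a neighborhood $W$ in $T_l$ with $\gamma(W)\subset\Delta$ and
\begin{equation}\label{eq-u}
a_n(t)=\partial^nu(\gamma(t)),\qquad\forall\ t\in W,\ n\ge0.
\end{equation}

\textbf{1. Each such map $u$ takes its values in $V_l$.}

Let $A_l:=\{t\in T_l:a_n(t)\in V_l\mbox{ for all }n\ge0\}$. Suppose that $W$ meets $A_l$. By \eqref{eq-u}, the holomorphic map induced by $u$ from $\Delta$ to the complex vector space $\HH^r/V_l$ vanishes with all its derivatives at some point. The identity theorem gives $u(\Delta)\subset V_l$, and then $W\subset A_l$ by \eqref{eq-u}. Thus $A_l$ is open and closed in $T_l$.

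Now $0\in A_1$, so $A_1=T_1$. If $A_l=T_l$ and $l<N$, then $l/N\in A_{l+1}$ because $V_l\subset V_{l+1}$, so $A_{l+1}=T_{l+1}$. Therefore $A_l=T_l$ for all $l$. In particular $W$ always meets $A_l$, and $u(\Delta)\subset V_l$.

\textbf{2. There is a path $\beta$ in $\cO$ with}
\begin{equation}\label{eq-b}
p(\beta(t))=\gamma^K(t)\qquad\mbox{and}\qquad\partial^n\beta(t)=c\,a_n(t),\qquad\forall\ n\ge0.
\end{equation}

Let $l$, $s$ and $u$ be as above. By Step 1 and Lemma \ref{le-v},
\[
(\partial_x+K_l\partial_y)(cu)=c\,(\partial_xu+D_l\partial_yu)=0.
\]
Lemma \ref{le-g} (a) therefore gives a slice regular function $g$ with $g\circ P_{K_l}=cu$ near $\gamma(s)$. By \eqref{eq-u}, the germ $g_{\gamma^K(t)}$ satisfies \eqref{eq-b} for all $t\in T_l$ near $s$, and it depends continuously on $t$. By Lemma \ref{le-g} (b), at most one germ satisfies \eqref{eq-b} for a given $t$. So these local definitions agree, also at the points $l/N$. They define a map $\beta$ that is continuous on each $T_l$, hence on $[0,1]$.

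\textbf{3. Conclusion.}

Since $c\one=1$, we have $\partial^n\beta(0)=\partial^nf_{x_0}$ for all $n$, whence $\beta(0)=f_{x_0}$.

For (a), choose $f$ such that $\cG$ is a slice-domain of existence of $f$. Proposition \ref{pr-l} gives $\gamma^K=p\circ\beta\prec\cG$.

For (b), the paths $\beta$ and $t\mapsto f_{\gamma^K_\cG(t)}$ are liftings of $\gamma^K$ to the Hausdorff space $\cO$ with the same initial point, so they coincide. Taking $t=1$ and $n=0$ in \eqref{eq-b}, we obtain $f(\gamma^K_\cG(1))=c\,a_0(1)$, which is \eqref{eq-rf}.
\end{proof}

We close with two remarks, on the hypothesis and on the classical case.

\begin{rmk}
Neither the number of rows of $J$ nor the invertibility of $\cM(J)$ was used, except to produce a row $c$ satisfying \eqref{eq-c}. Hence the theorem holds for any $J_1,\dots,J_r\in\Sph^N$ with $\gamma^{J_\imath}\prec\cG$, and any $K$ and $c$ satisfying \eqref{eq-c}, with \eqref{eq-rf} replaced by
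\[
f(\gamma^K_\cG(1))=\sum_{\imath=1}^rc_\imath\,f(\gamma^{J_\imath}_\cG(1)).
\]
For $N=1$, compare \cite[Theorem 6.1]{DRS2}.
\end{rmk}

\begin{rmk}
Let $\Omega\subset\HH$ be an axially symmetric slice domain in the sense of \cite{CGSS09}, let $x_0\in\Omega\cap\RR$, and take $\cG=(\Omega,\mathrm{id},x_0)$. A point $x+yK\in\Omega$ is joined to $x_0$ by a path $\gamma^K$ in $\Omega\cap\CC_K$ with $\gamma(1)=x+yi$. By symmetry, $\gamma^I$ lies in $\Omega$ for every $I\in\Sph$. Theorem \ref{th-rf} (b) with $N=1$ now gives
\[
f(x+yK)=(1,K)\begin{pmatrix}1&J_1\\1&J_2\end{pmatrix}^{-1}\begin{pmatrix}f(x+yJ_1)\\f(x+yJ_2)\end{pmatrix}
\]
for every slice regular $f$ on $\Omega$ and all $J_1\ne J_2$ in $\Sph$. This is the classical formula \cite[Theorem 3.2]{CGSS09}.
\end{rmk}

\end{document}
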